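\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{thmnonum}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\begin{document}

\title[Quaternary forms of given level and discriminant]{Integers represented by quaternary quadratic forms of given level and discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a primitive, positive-definite, integer-valued quaternary quadratic form with level $N$ and discriminant $D$. We prove that $Q$ represents every locally represented integer $n \gg (N\sqrt{D})^{1+\epsilon}$ coprime to $N$, and we give a version for all primitively locally represented $n$. In particular, $n \gg N^{5/2+\epsilon}$ suffices when $\gcd(n,N)=1$. In his paper on the 451-Theorem, Rouse obtained the ineffective bounds $N^{2+\epsilon}$ for $D=N$ and $N^{3+\epsilon}$ for $D=N^{3}$, where $N$ is a fundamental discriminant. Our result lowers both exponents by $1/2$, applies to every genus, and is effective.

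The proof compares the theta series of $Q$ with an average over the forms in its genus that share one short dual vector. The difference has squared Petersson norm $O(D^{-1/2+\epsilon})$. We deduce this from a new bound for the number of pairs of short orthogonal vectors in a quaternary lattice.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
\label{intro}

Lagrange's four-square theorem is the first instance of a general phenomenon. By work of Kloosterman and Tartakowsky from the 1920s, a positive-definite quadratic form in four variables represents every large integer that satisfies suitable local conditions. For applications one must know how large is large enough. This question is at the center of the 290-Theorem of Bhargava and Hanke \cite{BH} and of Rouse's 451-Theorem \cite{R1}.

Let $Q(\vec{x})=\frac12\vec{x}^{T}A\vec{x}$ be a positive-definite quaternary form, where $A$ is a symmetric integer matrix with even diagonal. Its \emph{discriminant} is $D=\det A$, and its \emph{level} is the least $N$ for which $NA^{-1}$ is integral with even diagonal. We call $Q$ \emph{primitive} if its values have no common factor, and in that case $N\ll D\ll N^{3}$. An integer $n$ is \emph{(primitively) locally represented} if $Q(\vec{x})=n$ has a (primitive) solution over $\Z_p$ for every prime $p$.

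Building on ideas of Fomenko, Schulze-Pillot \cite{SP} showed that a primitively locally represented $n\gg N^{14+\epsilon}$ is represented. Browning and Dietmann \cite{BD} obtained bounds in terms of $D$ and the height of $Q$ by the circle method. The second main result of \cite{R1} is much stronger, but applies only to two families of genera.

\begin{thmnonum}[Rouse \cite{R1}, Theorem 6]
Let $N$ be a fundamental discriminant, and let $n$ be locally represented but not represented by $Q$. If $D=N$, then $n\ll N^{2+\epsilon}$. If $D=N^{3}$, then $n\ll N^{3+\epsilon}$.
\end{thmnonum}

For a general primitive form, Rouse \cite{R2} later proved the bound
\[
n\ll \max\{N^{3/2}D^{5/4},\,N^{2}D\}^{1+\epsilon}
\]
when $\gcd(n,D)=1$, and the bound $\max\{N^{5/2}D^{9/4},N^{3}D^{2}\}^{1+\epsilon}$ when $n$ is primitively locally represented. Waibel \cite{Wai} sharpened the underlying estimate for Petersson norms. Rouse and Thompson \cite{RT} gave bounds for prime discriminant that depend on the minimum of the dual form.

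Our main result is the following. Let $g(n)$ be the product of the odd primes $p\mid n$ with $\ord_p(N)=1$ and $\ord_p(D)=2$.

\begin{thm}
\label{main}
Suppose that $Q$ is a primitive, positive-definite, integer-valued quaternary form with level $N$ and discriminant $D$. If $n$ is primitively locally represented by $Q$ but is not represented by $Q$, then
\[
n\ll g(n)\,\bigl(N\sqrt{D}\bigr)^{1+\epsilon}.
\]
The implied constant is effective and depends only on $\epsilon$.
\end{thm}

\begin{cor}
\label{cases}
Let $Q$ be a positive-definite, integer-valued quaternary form, and let $n$ be locally represented but not represented by $Q$.

(a) If $Q$ is primitive and $\gcd(n,N)=1$, then $n\ll (N\sqrt D)^{1+\epsilon}$. In particular, $n\ll N^{5/2+\epsilon}$.

(b) Suppose that $N$ is a fundamental discriminant. If $D=N$, then $n\ll N^{3/2+\epsilon}$. If $D=N^{3}$, then $n\ll N^{5/2+\epsilon}$.
\end{cor}

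\begin{rem}
Since $g(n)N\ll D$, the bound in Theorem~\ref{main} is never larger than $D^{3/2+\epsilon}$, and it decreases to $D^{5/6+\epsilon}$ as the level decreases. For the norm form of an ideal of a maximal quaternion order we have $D=N^{2}$, and part (a) gives $N^{2+\epsilon}$. This is also what the Ramanujan bound for Brandt matrices gives in that case.
\end{rem}

\begin{rem}
We do not reach the exponents one would expect to be optimal. Let $p$ be an odd prime. The form $x^2+y^2+z^2+pw^2$ misses every $n\equiv7\pmod 8$ below $p$. The form $x^2+p(y^2+z^2+w^2)$ misses every odd $n<(\frac{p-1}{2})^2$ congruent to $(\frac{p-1}{2})^2$ modulo $p$. These integers are locally represented, so exceptions of size $D$ and of size $N^{2}$ occur. We have not been able to prove the corresponding upper bounds $D^{1+\epsilon}$ and $N^{2+\epsilon}$. Our results also do not remove the hypothesis on three ternary forms from the 451-Theorem.
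\end{rem}

The approach of \cite{SP,R1,R2,Wai,RT} is to write $\theta_Q=E+C$, with $E$ an Eisenstein series, and to bound the normalized Petersson norm $\|C\|$. One then finds that $n$ is represented once it is somewhat larger than $ND\|C\|^{2}$. Waibel's bound for $\|C\|^2$ contains the term $D^{-1/4}$, whereas Theorem~\ref{main} would require $D^{-1/2}$. Such a bound is false in general. Rouse \cite{R1} observed that $\|C\|^2$ is about $1$ when $D=N$ and the dual form represents a small integer.

We show that this obstruction always comes from a single line, and we change the main term to account for it. Let $L$ be the lattice of $Q$, let $L^*$ be its dual, and put $V=L\otimes\Q$. For a subspace $\ell\subset V$ of dimension $0$ or $1$, regard $G=\SO(\ell^{\perp})$ as a group of isometries of $V$ fixing $\ell$ pointwise, and define
\[
E_\ell(z)=\int_{G(\Q)\backslash G(\A)}\theta_{hL}(z)\,dh=\sum_{n\ge0}a_\ell(n)e^{2\pi i nz}.
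\]
Here $dh$ is the invariant probability measure. Thus $E_\ell$ is a finite convex combination of theta series from the genus of $Q$, and $E_0=E$.

\begin{thm}
\label{norm}
Let $Q$ be as in Theorem~\ref{main}. There is a subspace $\ell$, either zero or spanned by a vector of $L^{*}$ of length $O(N^{2})$, such that
\[
\|\theta_Q-E_\ell\|^{2}\ll D^{-1/2+\epsilon}.
\]
Moreover, $r_Q(n)=a_\ell(n)+O\bigl((Nn)^{1/2+\epsilon}D^{-1/4}\bigr)$ for all $n\ge1$.
\end{thm}

When $\ell$ is a line, $a_\ell(n)$ is a sum of non-negative terms, each a product of ternary local densities. We can therefore bound it from below without proving any cancellation. The main work is in Theorem~\ref{norm}, which requires an essentially sharp count of pairs of short dual vectors of equal length. Counts of this strength were obtained for quaternion orders of squarefree level by Khayutin, Nelson and Steiner \cite{KNS}. Our argument uses no quaternionic structure and applies to any level.

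The paper is organized as follows. Section~\ref{back} contains background on lattices and modular forms. We count pairs of vectors in Section~\ref{pairs} and prove Theorem~\ref{norm} in Section~\ref{pfnorm}. In Section~\ref{lower} we bound $a_\ell(n)$ from below, and in Section~\ref{pfmain} we prove Theorem~\ref{main} and Corollary~\ref{cases}.

\section{Background and notation}
\label{back}

We write $e(z)=e^{2\pi iz}$ and $s^{\pm}=\max(\pm s,0)$. The notation $X\lesssim Y$ means that $X\ll_\epsilon D^{\epsilon}Y$ for every $\epsilon>0$.

Put $B(x,y)=Q(x+y)-Q(x)-Q(y)$ and $|x|^{2}=B(x,x)$. Duals and covolumes are taken with respect to $B$, so $\vol L=\sqrt D$. Let $f_1\mid f_2\mid f_3\mid f_4$ be the elementary divisors of $L^{*}/L$. Then $N\in\{f_4,2f_4\}$, and $f_1\le2$ if $Q$ is primitive. For $k\ge1$ define
\[
L_k=L+kL^{*},\qquad L[k]=L^{*}\cap k^{-1}L=(L_k)^{*},
\]
\[
t(k)=[L[k]:L]=[L^{*}:L_k]=\prod_i\gcd(k,f_i),\qquad H_k=\frac{k}{\vol L_k}=\frac{k\sqrt D}{t(k)}.
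\]

Let $\Lambda$ be a lattice of rank at most $4$ with successive minima $\lambda_i$, and let $\mathcal N(\Lambda,y)$ be the number of its vectors of length at most $y$. Reduction theory gives $\prod\lambda_i\asymp\vol\Lambda$ and
\begin{equation}
\label{count}
\mathcal N(\Lambda,y)\asymp\prod_i\Bigl(1+\frac{y}{\lambda_i}\Bigr)\asymp\max_{P\subseteq\Lambda}\frac{y^{\rank P}}{\vol P},
\end{equation}
where $P$ runs over all sublattices, including $0$. In particular, $\mathcal N(\Lambda,y)\ll y^{\rank\Lambda}/\vol\Lambda$ if the vectors counted span $\Lambda\otimes\Q$.

Fix a shortest vector of $\Lambda$, and call the line it spans the \emph{axis} of $\Lambda$. A vector off the axis has length at least $\lambda_2$. Hence \eqref{count} gives, for $y\le y'$,
\begin{gather}
\label{offaxis}
\#\{x\in\Lambda\text{ off the axis}:|x|\le y\}\ll (y/y')^{2}\,\mathcal N(\Lambda,y'),\\
\label{invsq}
\sum_{x\text{ off the axis},\ |x|\le1}|x|^{-2}\ll \mathcal N(\Lambda,1)\log(2+1/\lambda_1).
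\end{gather}
If $\Lambda$ has rank $4$ and $W$ is a rational subspace, then
\begin{equation}
\label{dual}
\vol(W^{\perp}\cap\Lambda^{*})=\vol(W\cap\Lambda)/\vol\Lambda.
\end{equation}

The theta series $\theta_Q=\theta_L=\sum_{x\in L}e(Q(x)z)=\sum r_Q(n)e(nz)$ lies in $M_2(\Gamma_0(N),\chi_D)$. For a cusp form $f$ of weight $2$ we set
\[
\|f\|^{2}=\frac{1}{[\SL_2(\Z):\Gamma_0(N)]}\iint_{\Gamma_0(N)\backslash\mathbb H}|f(x+iy)|^{2}\,dx\,dy.
\]
If $\gamma=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in\SL_2(\Z)$ and $c>0$, Poisson summation gives (see \cite[Section 3]{Wai})
\begin{equation}
\label{transform}
\begin{split}
\theta_L|\gamma&=\sum_{\xi\in L^{*}}\varrho_\gamma(\xi)\,e(Q(\xi)z),\\
\varrho_\gamma(\xi)&=\frac{-1}{c^{2}\sqrt D}\sum_{x\in L/cL}e\Bigl(\frac{aQ(x)+B(x,\xi)+dQ(\xi)}{c}\Bigr).
\end{split}
\end{equation}
The next two lemmas are known in substance (compare \cite{Kit,R2,SPY}). We include the short proofs.

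\begin{lem}
\label{cusps}
(a) Let $k=\gcd(c,N)$. Then $|\varrho_\gamma(\xi)|^{2}\le t(k)/D$, and $\varrho_\gamma(\xi)=0$ unless $2\xi\in L_k$.

(b) Suppose that $w\mid N$ and $\gcd(w,N/w)=1$. Let $L^{(w)}$ be the lattice $L[w]$ with the form $wQ$, and let $D^{(w)}$ be its discriminant. Then the Atkin--Lehner operator satisfies $\theta_L|W_w=\zeta\,(D^{(w)}/D)^{1/4}\,\theta_{L^{(w)}}$, where $|\zeta|=1$ and $\zeta$ is constant on the genus of $L$.
\end{lem}

\begin{proof}
Opening the square gives
\[
|\varrho_\gamma(\xi)|^{2}=\frac1D\sum_{h\in(L\cap cL^{*})/cL}e\Bigl(\frac{aQ(h)+B(h,\xi)}{c}\Bigr).
\]
The summand is a character of a group of order $t(c)=t(k)$. Its square is $e(B(h,2\xi)/c)$, which is trivial only if $2\xi\in L_c=L_k$. This proves (a).

For (b), take $c=N/w$ and $w\mid d$, so that $W_w=\gamma\left[\begin{smallmatrix}w&0\\0&1\end{smallmatrix}\right]$. Now $c\mid Q(h)$ in the sum above, so $\varrho_\gamma$ has support $L_c=L[w]$. For $\xi\in L[w]$, replacing $x$ by $x-d\xi$ in \eqref{transform} shows that $\varrho_\gamma(\xi)=\varrho_\gamma(0)$. Hence $\theta_L|W_w=w\varrho_\gamma(0)\theta_{L^{(w)}}$. Finally, $|\varrho_\gamma(0)|^{2}=1/t(w)$ and $D^{(w)}=w^{4}D/t(w)^{2}$.
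\end{proof}

\begin{lem}
\label{coeff}
If $f=\sum a_f(n)e(nz)\in S_2(\Gamma_0(N),\chi)$, then $a_f(n)\ll(Nn)^{1/2+\epsilon}\|f\|$, with an effective constant.
\end{lem}

\begin{proof}
Write $f$ as an orthogonal sum of forms $f_\phi=\sum_{d\mid N/N_\phi}c(d)\,d\,\phi(dz)$, where $\phi$ runs over newforms of level $N_\phi\mid N$. Put $\alpha(n)=a_\phi(n)/n$ if $n\mid N^{\infty}$, and $\alpha(n)=0$ otherwise. By Rankin's theorem, $\|F\|^{2}$ is an absolute constant times the residue of $\sum|a_F(n)|^{2}n^{-s}$ at $s=2$. Comparing Euler products gives
\[
\|f_\phi\|/\|\phi\|=\|c*\alpha\|_{2}/\|\alpha\|_{2},
\]
where $*$ is Dirichlet convolution. By Deligne's bound, the Fourier multiplier of convolution by $\alpha$ is a product of at most $2\omega(N)$ factors $(1-z)^{-1}$ with $|z|\le2^{-1/2}$. Thus $\|c\|_2\ll N^{\epsilon}\|f_\phi\|/\|\phi\|$, and
\[
a_{f_\phi}(n)\ll(Nn)^{\epsilon}\,(nN/N_\phi)^{1/2}\,\|f_\phi\|/\|\phi\|.
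\]
Any cusp form $F$ of level $M$ satisfies $|a_F(1)|^{2}\ll M^{1+\epsilon}\|F\|^{2}$, as one sees by integrating over $y>1$. Taking $F=\sum_{N_\phi=M}\phi/\|\phi\|^{2}$ gives $\sum_{N_\phi=M}\|\phi\|^{-2}\ll M^{1+\epsilon}$. The lemma now follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Pairs of short vectors}
\label{pairs}

In this section only the bilinear form $B$ matters. Call a quaternary lattice $L$ \emph{admissible} if, for every prime $p$, the lattice $L\otimes\Z_p$ has an orthogonal basis $b_1,\dots,b_4$ whose valuations $\nu_i=\ord_pB(b_i,b_i)$ satisfy
\[
0=\nu_1\le\nu_2\le\nu_3\le\nu_4,\qquad \nu_2+\nu_3\le\nu_4 .
\]

\begin{lem}
\label{local}
Suppose that $L$ is admissible, and let $k,k'\ge1$.

(a) We have $H_k\ge1$ and $\mathcal N(L_k,1)\ll H_k$.

(b) We have $\sum_{x\in L[k],\,0<|x|\le1}|x|^{-2}\ll k\log(2k)$.

(c) If $\xi\in L_k$ and $\xi'\in L_{k'}$ are linearly independent, then $|\xi|^{2}|\xi'|^{2}\ge1/(H_kH_{k'})$.

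(d) There is an integer $\sigma\ge1$ and a lattice $\tilde L$, admissible for the form $B/\sigma$, whose dual for that form contains $L_k$. Its discriminant satisfies $\tilde D\mid D$ and $\tilde D^{1/2}\le\sigma H_k$.
\end{lem}

\begin{proof}
Fix $p$, and put $\delta=\ord_pk$ and $\nu=\sum\nu_i$. At $p$, the lattice $L_k$ has an orthogonal basis with valuations $s_i=2\min(\nu_i,\delta)-\nu_i$. Thus $s_i^{-}=(\nu_i-2\delta)^{+}$ and $\ord_pH_k^{2}=2\delta-\sum s_i$. We have
\begin{equation}
\label{three}
\sum s_i^{+}\le2\delta,\qquad \ord_pH_k^{2}\ge\nu-4\delta,\qquad \ord_pH_k^{2}\ge2\nu_4-\nu\ge0.
\end{equation}
The last two inequalities are immediate. If $s_4\le0$, the first holds because $s_1=0$ and $s_i\le\delta$. If $s_4>0$, the sum is at most $\nu_2+\nu_3+2\delta-\nu_4\le 2\delta$.

By the Cauchy--Binet formula, the Gram determinant of a sublattice of $L_k$ has valuation at least $-\sum s_i^{-}\ge-\ord_pH_k^{2}$. For a sublattice of $L[k]$ the valuation is at least $-\sum s_i^{+}\ge-2\delta$. So \eqref{count} gives (a), and also $\mathcal N(L[k],1)\ll k$. Since $k|x|^{2}\in\Z$ for $x\in L[k]$, part (b) follows from \eqref{invsq}.

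For (c), let $\delta'$ and $s_j'$ correspond to $k'$. The Gram determinant of $\xi,\xi'$ is positive, is at most $|\xi|^2|\xi'|^2$, and has valuation at least $\min_{i\ne j}(s_i+s_j')$. For $i\ne j$, \eqref{three} gives
\[
-s_i-s_j'\le\max(\nu-2\delta-2\delta',\ \nu_4-2\delta,\ \nu_4-2\delta',\ 0)\le\ord_p(H_kH_{k'}).
\]

For (d), we construct the dual of $\tilde L$ at each $p$. Divide the basis vectors with $s_i\ge2$ by powers of $p$, so that their valuations become $0$ or $1$. Let $r$ be the number of valuations that now equal $1$, and put $z=\sum s_i^{-}$. Note that $z+r\le\nu$ and $\ord_pH_k^{2}=z+(2\delta-\sum s_i^{+})$.

If $r=0$, we stop. Then $\tilde L$ has valuations $s_i^{-}$, which are admissible, and $\ord_p\tilde D=z$.

If $r=1$, we divide the vector of valuation $1$ by $p$. Then $\ord_p\tilde D=z+1\le\ord_pH_k^{2}$, because $2\delta-\sum s_i^{+}$ is odd. Either two valuations of $\tilde L$ vanish, or they are $0,1,\nu_3-2\delta,\nu_4-2\delta$ with $\nu_2\ge1$ and $\nu_3>2\delta$. In both cases they are admissible.

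If $r\ge2$, we include the factor $p$ in $\sigma$. Then at least two valuations of $\tilde L$ vanish, and $\ord_p\tilde D=z+4-r\le z+2$.
\end{proof}

For a lattice $M$, let $S(M,\rho)$ be the number of pairs $(u,v)$ of nonzero vectors of $M$ with $B(u,v)=0$ and $|u|,|v|\le\rho$.

\begin{prop}
\label{orth}
If $L$ is admissible and $0<\rho<1$, then $S(L^{*},\rho)\lesssim\rho^{2}\sqrt D$.
\end{prop}

\begin{proof}
Put $Y=\rho^{2}\sqrt D$, and call a vector \emph{small} if its length is at most $\rho$. Every sublattice of $L^{*}$ has covolume at least $D^{-1/2}$, so we may assume that $Y\ge1$.

By \eqref{offaxis} and Lemma~\ref{local}(a), $L^{*}$ has $O(Y)$ vectors of length at most $2\rho$ off its axis. A pair with $u$ on the axis is determined by $u+v$, which is off the axis. Hence $S(L^{*},\rho)\ll Y^{2}$. We will show that if
\begin{equation}
\label{hyp}
S(L^{*},\rho)\lesssim Y^{\vartheta}\quad\text{for all admissible $L$ and all $\rho<1$},
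\end{equation}
with some $\vartheta>1$, then the same is true with $2-1/\vartheta$ in place of $\vartheta$. This produces the exponents $2,\frac32,\frac43,\dots$, and since $Y\le\sqrt D$ the proposition follows.

For a nonzero small $u\in L^{*}$, let $\Lambda_u=L+\Z u$, and let $m=[\Lambda_u:L]$ be the order of $u$. Then
\[
\Lambda_u\subseteq L[m],\qquad \vol\Lambda_u=\sqrt D/m,\qquad \Lambda_u^{*}=\{v\in L^{*}:B(u,v)\in\Z\}.
\]
Because $\rho<1$, the small vectors of $\Lambda_u$ are orthogonal to those of $\Lambda_u^{*}$. In particular, the small vectors of $\Lambda_u^{*}$ are exactly the small vectors of $L^*$ orthogonal to $u$. Let $r(u)$ and $r^{*}(u)$ be the dimensions of the spaces spanned by the small vectors of $\Lambda_u$ and of $\Lambda_u^{*}$. Then $r(u)+r^{*}(u)\le4$. Below we may fix any bounded number of divisors of $D$ and dyadic ranges of lengths, at the cost of a factor $\lesssim1$.

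{\bf Case 1}: $r^{*}(u)=r^{*}(v)=1$.

Here the lines $\Q u$ and $\Q v$ determine each other. If $u_0$ and $v_0$ are primitive vectors of $L^*$ on these lines, the two lines contribute $O(\rho^{2}/(|u_0||v_0|))$. This is $O(Y)$, which handles the pairs of lines that include the axis. For the others we use $2/(|u_0||v_0|)\le|u_0|^{-2}+|v_0|^{-2}$ and \eqref{invsq}. The total is $\lesssim Y$.

{\bf Case 2}: $r(u)=1$ and $r^{*}(u)\ge2$, or the same with $v$ in place of $u$.

Let $u_1$ be a shortest vector of $\Lambda_u$. Then $u$ is one of $O(\rho/|u_1|)$ multiples of $u_1$, and $\Lambda_u=\Lambda_{u_1}$. Let $W$ be the span of the small vectors of $\Lambda_u^{*}$. The covolume of $W^{\perp}\cap\Lambda_u$ is $|u_1|$ if $\dim W=3$, and is $\gg\rho|u_1|$ if $\dim W=2$. In either case \eqref{dual} shows that there are $O(\rho\sqrt D/(m|u_1|))$ choices of $v$. By Lemma~\ref{local}(b), the total for each $m$ is
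\[
\ll\frac Ym\sum_{u_1\in L[m],\ 0<|u_1|\le1}|u_1|^{-2}\lesssim Y.
\]

{\bf Case 3}: all remaining pairs.

One of the two vectors, say $u$, has $r^*(u)\ge2$, and therefore $r(u)=r^{*}(u)=2$. Let $\Pi_u$ be the plane spanned by the small vectors of $\Lambda_u$. These are orthogonal to $v$, so $r^*(v)\ge2$. It follows that $r(v)=r^{*}(v)=2$ and $\Pi_v=\Pi_u^{\perp}$. Put $P=\Pi_u\cap\Lambda_u$. Then $\Lambda_u=L+P$ and
\begin{equation}
\label{vols}
\vol P=\frac{\vol(\Pi_u\cap L)}{m}\ll1,\qquad \vol(\Pi_u^{\perp}\cap L^{*})=\frac{\vol(\Pi_u\cap L)}{\sqrt D}.
\end{equation}

\emph{Claim.} The number of pairs for which $\Pi_u$ lies in a given rational hyperplane $U$ is $\lesssim Y$. The same holds for the pairs for which $\Pi_u$ contains a given nonzero vector.

The second assertion follows from the first, applied to $\Pi_v$. For the first, fix $m$, and put $T=U\cap L[m]$, $T_0=U\cap L$ and $P'=\Pi_u\cap T$. Fix also $m'=[P':\Pi_u\cap L]$. By \eqref{vols} we have $\vol P'\ll m/m'$, and each plane carries $O(Y/(m'(\vol P')^{2}))$ pairs.

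The exterior product of a basis of $P'$ has length $\vol P'$, determines the plane, and lies in the ternary lattice
\[
\Omega=\textstyle\bigwedge^{2}T\cap\frac1{m'}\bigwedge^{2}T_0 .
\]
Since $B(T_0,T)\subseteq\Z$, inner products on $\Omega$ lie in $\frac1{m'}\Z$. Let $g_1\mid g_2\mid g_3$ be the elementary divisors of $T/T_0$. We have $g_3=m$ because $u\in T$. Also
\[
[\Omega:\textstyle\bigwedge^{2}T_0]=\displaystyle\prod_{i<j}\gcd(m',g_ig_j)\le g_1g_2m'^{2}.
\]
As $\vol T_0\cdot\vol T$ is a positive integer, $\vol\bigwedge^{2}T_0=(\vol T_0)^{2}\ge g_1g_2g_3$. Hence $\vol\Omega\ge m/m'^{2}$. For $m'^{-1/2}\le X\ll m/m'$, \eqref{count} now gives
\[
\mathcal N(\Omega,X)\ll1+X\sqrt{m'}+X^{2}m'+X^{3}m'^{2}/m\ll X^{2}m'.
\]
Summing over dyadic ranges of $\vol P'$ proves the claim.

We return to the general count. Let $u_1,u_2$ be a reduced basis of $P$. Fix $m$, the order $m/k$ of $u_1$ in $L^*/L$, and dyadic numbers $y\le y'\le\rho$ with $y/2<|u_1|\le y$ and $y'/2<|u_2|\le y'$. By \eqref{vols}, the number of pairs with a given lattice $\Lambda=\Lambda_u$ is
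\begin{equation}
\label{weight}
\ll\frac{Y}{m\,y^{2}y'^{2}}.
\end{equation}
Since $\Lambda/L$ is cyclic of order $m$, we have $u_1\in L+k\Lambda\subseteq L_k$.

By the claim, we may assume that the vectors of $L[m]$ of length at most $y'$ span $V$, and that $u_1$ is off the axes of $L[m]$ and $L_k$. Admissibility gives $t(m)\le m\sqrt D$, that is, $\vol L[m]\ge1/m$. So \eqref{offaxis} yields, for $j\ge1$,
\begin{equation}
\label{u1}
\#\{x\in L[m]\text{ off the axis}:|x|\le y/j\}\ll m\,y^{2}y'^{2}/j^{2}.
\end{equation}

Put $Z=t(k)/k=\sqrt D/H_k$. For a fixed $u_1$, every $\Lambda$ that occurs lies in
\[
R=\{x\in L^{*}:kx\in L+\Z u_1\}.
\]
The group $R/(L+\Z u_1)$ is the $k$-torsion of a quotient of $L^{*}/L$, so its order is at most $t(k)$. Hence $\vol R\ge\sqrt D/(mZ)$. Also $R\supseteq L[k]$, so $R^{*}\subseteq L_k$. Each $\Lambda$ corresponds to a cyclic subgroup of order $k$ in $R/(L+\Z u_1)$, and there are at most $t(k)/\varphi(k)\lesssim Z$ of these. By \eqref{weight} and \eqref{u1}, the number of pairs under consideration is
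\begin{equation}
\label{first}
\lesssim ZY.
\end{equation}

We next prove a second bound, which is better when $Z$ is large. Given $u_1$, the lattice $\Lambda$ is determined by the class $u_2+\Z u_1$. Let $W$ be the span of $u_1$ and all the vectors $u_2$ that occur with it.

Suppose that $\dim W=2$. Then $\Pi_u=W$, and $\vol P$ is determined by \eqref{vols}. Thus $u_2$ is determined up to sign modulo $\Q u_1$, and there are at most $j=[\Q u_1\cap L[m]:\Z u_1]$ lattices $\Lambda$. Applying \eqref{u1} to $u_1/j$, we see that such $u_1$ contribute $\ll Y\sum_{j\le\sqrt D}1/j\lesssim Y$.

Otherwise, we use that each class $u_2+\Z u_1$ contains at least $y'/y$ vectors of length at most $2y'$. The number of $\Lambda$ is therefore
\[
\ll \frac{y}{y'}\cdot\frac{y'^{\dim W}}{\vol(R\cap W)}.
\]
If $W=V$, then by \eqref{weight} the vector $u_1$ contributes $\ll\rho^{2}Zy'/y\ll\rho^{2}Z|u_1|^{-2}$. If $\dim W=3$, write $W=v_0^{\perp}$ with $v_0$ primitive in $R^{*}$. Then $\vol(R\cap W)=|v_0|\vol R$, and $u_1$ contributes $O(\rho^{2}Z/(|u_1||v_0|))$.

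By \eqref{invsq} for $L_k$, the terms with $W=V$ or $|v_0|\ge|u_1|$ sum to $\lesssim\rho^{2}ZH_k=Y$. In the other terms, $(u_1,v_0)$ is a pair of small orthogonal vectors of $L_k$. A small primitive vector $x$ has at least $\rho/|x|$ nonzero small multiples, and the sum of $\rho/|x'|$ over these multiples $x'$ is $\lesssim\rho/|x|$. Hence these terms sum to $\lesssim Z\,S(L_k,\rho)$. By Lemma~\ref{local}(d) and \eqref{hyp}, applied to $\tilde L$ with radius $\rho/\sqrt\sigma$, we have
\[
S(L_k,\rho)\lesssim(\rho^{2}H_k)^{\vartheta}=(Y/Z)^{\vartheta}.
\]
The second bound is thus $Y+Z^{1-\vartheta}Y^{\vartheta}$. We combine it with \eqref{first} using
\[
\min(ZY,\,Z^{1-\vartheta}Y^{\vartheta})\le(ZY)^{1-1/\vartheta}(Z^{1-\vartheta}Y^{\vartheta})^{1/\vartheta}=Y^{2-1/\vartheta}.
\]
This completes the proof.
\end{proof}

\begin{cor}
\label{equal}
Suppose that $Q$ is primitive and $D\mid N^{2}$. Then parts (a) and (c) of Lemma~\ref{local} hold up to absolute constants. Moreover, for all $k\ge1$ and $X>0$,
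\[
\#\{(\xi,\xi')\in L_k\times L_k:\ |\xi|=|\xi'|\le X,\ \xi'\ne\pm\xi\}\lesssim(X^{2}+X^{8})H_k.
\]
\end{cor}

\begin{proof}
The lattice $L$ satisfies the admissibility condition at every odd prime. At $2$, pass to a sublattice of index at most $4$ with an orthogonal basis. Then divide $B$ by a bounded power of $2$, and multiply the last basis vector by a bounded power of $2$, to obtain an admissible lattice. These steps change $L_k$ by bounded index, and change lengths and $H_k$ by bounded factors. So we may assume that $L$ is admissible.

Lemma~\ref{local}(d) and Proposition~\ref{orth} give $S(L_k,\rho)\lesssim\rho^{2}H_k$ for $\rho<1$. Since $\xi-\xi'$ is orthogonal to $\xi+\xi'$, this settles the case $X\le1/4$.

For larger $X$, divide the ball into $O(X^{4})$ cells of diameter at most $1/4$. By Cauchy--Schwarz, we lose a factor $O(X^{4})$ if we count only the pairs of equal length that lie in a common cell. Fix the cell and $u=\xi-\xi'$. Since $2B(\xi,u)=|u|^{2}$, any two choices of $\xi$ differ by a vector orthogonal to $u$. Each cell therefore contributes at most $S(L_k,1/4)+2\mathcal N(L_k,1)\lesssim H_k$.
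\end{proof}

\section{Proof of Theorem~\ref{norm}}
\label{pfnorm}

Let $w$ be the product of $p^{\ord_pN}$ over the primes with $\ord_pD>2\ord_pN$. Then $L^{(w)}$ is primitive of level $N$, and $D^{(w)}\mid N^{2}$. We have $(hL)^{(w)}=hL^{(w)}$, and $W_w$ is an isometry. By Lemma~\ref{cusps}(b), the quantity $\sqrt D\,\|\theta_L-E_\ell\|^{2}$ is unchanged when $L$ is replaced by $L^{(w)}$. The dual of $L^{(w)}$ lies in $N^{-2}L$. It therefore suffices to treat the case $D\mid N^{2}$, with $\ell$ zero or spanned by a dual vector of bounded length.

Call a nonzero vector $\xi$ \emph{exceptional} for $L$ if $\xi\in L_k$ and $|\xi|^{2}<c_0/H_k$ for some $k\mid N$. If the absolute constant $c_0$ is small enough, Corollary~\ref{equal} shows that exceptional vectors have bounded length and that any two are parallel. Let $\ell$ be their span.

Let $L'=hL$ be one of the lattices in the definition of $E_\ell$. Since $h$ fixes $\ell$ pointwise, $L'^{*}\cap\ell=L^{*}\cap\ell$. For $\xi$ in this intersection, $h$ induces a bijection $L/cL\to L'/cL'$ that preserves $Q$ and $B(\cdot,\xi)$ modulo $c$. So $\varrho_\gamma(\xi)$ is the same for $L$ and $L'$. Thus, for $f=\theta_L-E_\ell$, all terms of \eqref{transform} with $\xi\in\ell$ cancel in $f|\gamma$. In particular, $f$ is a cusp form.

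Write $f|\gamma=\sum_{\mu>0}a_\gamma(\mu)e(\mu z)$, where $\mu\in\frac1N\Z$. Enlarge the fundamental domain for $\SL_2(\Z)$ to the region $|x|\le1/2$, $y\ge\sqrt3/2$. Integer translations permute the cosets of $\Gamma_0(N)$, so we may average over an interval of length $N$ in $x$. Parseval's identity then gives
\[
\|f\|^{2}\ll\frac1N\sum_{\gamma\in\Gamma_0(N)\backslash\SL_2(\Z)}\ \sum_{\mu>0}\frac{|a_\gamma(\mu)|^{2}}{\mu}\,e^{-2\pi\sqrt3\,\mu}.
\]
At most $N/k$ cosets have $\gcd(c,N)=k$, and $t(k)/(kD)=1/(\sqrt D\,H_k)$. By Lemma~\ref{cusps}(a) and Cauchy--Schwarz,
\begin{equation}
\label{normsum}
\|f\|^{2}\ll\frac1{\sqrt D}\sum_{k\mid N}\frac1{H_k}\Bigl(\Sigma_k(L)+\int\Sigma_k(hL)\,dh\Bigr),
\end{equation}
where
\[
\Sigma_k(L')=\sum_{\substack{\xi,\xi'\in L_k'\setminus\ell\\|\xi|=|\xi'|}}\frac{e^{-|\xi|^{2}}}{|\xi|^{2}}.
\]
By Corollary~\ref{equal} and a dyadic decomposition, the terms with $\xi'\ne\pm\xi$ contribute $\lesssim H_k$. By \eqref{count} and \eqref{invsq}, so do the terms with $\xi'=\pm\xi$ off the axis of $L_k'$. The remaining terms are absent if the axis is $\ell$, and otherwise contribute $O(\lambda_1(L_k')^{-2})$.

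If $\ell\ne0$, an exceptional vector for $L$ is also exceptional for each $L'$. So $L'$ has no exceptional vector outside $\ell$, and $\Sigma_k(L')\lesssim H_k$.

If $\ell=0$, then $L$ has no exceptional vector and $\Sigma_k(L)\lesssim H_k$. It remains to average $\lambda_1(L'_k)^{-2}$ over the genus. On $L_k$ write $Q=qQ_0$ with $Q_0$ primitive, so that $1/N\le q\le1$ and $Q_0$ has level $N_0\ll N^{O(1)}$. By \cite[Section 2]{Wai}, the average number of representations of $j$ over the genus of a primitive quaternary form of level $N_0$ and discriminant $D_0$ is
\[
\ll j\,D_0^{-1/2}\gcd(j,N_0)^{1/2}(jN_0)^{\epsilon}.
\]
Here $D_0^{1/2}=q^{-2}\vol L_k$. Therefore
\[
\int\lambda_1(hL_k)^{-2}\,dh\lesssim1+\frac{q}{\vol L_k}\sum_{j\le1/q}\gcd(j,N_0)^{1/2}\lesssim 1+\frac1{\vol L_k}\ll H_k.
\]

In both cases \eqref{normsum} gives $\|f\|^{2}\lesssim D^{-1/2}$. The formula for $r_Q(n)$ follows from Lemma~\ref{coeff}. \qed

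\section{A lower bound for the main term}
\label{lower}

We say that $n$ satisfies condition (S) if, for every prime $p$, there is a vector $x_p\in L\otimes\Z_p$ with $Q(x_p)=n$ and $B(x_p,L\otimes\Z_p)\supseteq2\Z_p$. At odd primes this is the strong local solubility condition of \cite{BD}.

\begin{prop}
\label{mainterm}
Let $Q$ be primitive, and let $\ell$ be zero or spanned by a vector of $L^*$ of length $O(N^{2})$. Fix $\eta,\epsilon>0$. If $n\ge(N\sqrt D)^{1+\eta}$ satisfies (S) and is large in terms of $\eta$ and $\epsilon$, then
\[
a_\ell(n)\gg n^{1-\epsilon}/\sqrt D.
\]
All constants are effective.
\end{prop}

\begin{proof}
If $\ell=0$, Siegel's formula gives $a_0(n)=4\pi^{2}nD^{-1/2}\prod_p\beta_p(n)$. Condition (S) and Hensel's lemma give $\beta_2(n)\gg1$ and $\beta_p(n)\ge1-1/p$ for odd $p$ (see \cite[Lemma 2]{R2}). Since $\beta_p(n)\ge1-p^{-2}$ for $p\nmid2nD$, the result follows.

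Now let $\ell=\Q\xi$, with $\xi$ primitive in $L^{*}$. The ternary lattice $K=L\cap\xi^{\perp}$ has determinant $D_K=D|\xi|^{2}\ll n^{O(1)}$. Choose $x_0\in L$ with $B(x_0,\xi)=1$, so that $L=\Z x_0\oplus K$. The equation $Q(tx_0+y)=n$, with $t$ fixed and $y\in K$, asks for representations of
\[
n_t=n-\frac{Dt^{2}}{2D_K}
\]
by a coset of $K$ in $\xi^{\perp}$. Put $T=(nD_K/D)^{1/2}$, so that $n_t\ge n/2$ for $|t|\le T$. Siegel's formula for lattice cosets (see \cite{vdB,Weil}) states that the average of this representation number over $\SO(\xi^\perp)$ is the product of the local densities. Discarding the terms with $|t|>T$, we obtain
\begin{equation}
\label{siegel}
a_\ell(n)\gg\sqrt{\frac n{D_K}}\ \sum_{|t|\le T}\prod_p\beta_p(t),
\end{equation}
where the primes are taken in increasing order and
\[
\beta_p(t)=\lim_{j\to\infty}p^{-2j}\,\#\{y\in K/p^{j}K:Q(tx_0+y)\equiv n \bmod p^{j}\}.
\]

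Write
\[
Q(tx_0+y)=at^{2}+\kappa F(t,y),\qquad F(t,y)=t\,b(y)+R(y),
\]
where $\kappa\ge1$, $b$ is linear, $R$ is quadratic, and $F$ has coprime integer coefficients. Then $\gcd(a,\kappa)=1$. All but one entry of the Gram matrix is divisible by $\kappa$, so $\kappa\mid f_2$. The $i$th elementary divisor of a submatrix is a multiple of $f_i$, so $D_K\ge\kappa f_2f_3$. Hence, with $\eta'=\eta/(1+\eta)$,
\begin{equation}
\label{length}
\Bigl(\frac T\kappa\Bigr)^{2}\ge\frac{nf_3}{D}\ge n^{\eta'}\,\frac{Nf_3}{\sqrt D}\gg n^{\eta'}\,\frac{f_3}{f_2}.
\end{equation}

Write $x_p=t_px_0+y_p$, and choose $t_0\in\Z$ with $t_0\equiv t_p\pmod{\kappa\Z_p}$ for all $p$. We restrict to $t=t_0+\kappa s$. The polynomial $\Phi(s,y)=(Q(tx_0+y)-n)/\kappa$ has integer coefficients, and $\beta_p(t)=p^{\ord_p\kappa}\beta_p'(s)$, where $\beta_p'(s)$ is the density of solutions $y$ of $\Phi(s,y)=0$. For each $p\mid 6D_K$ we will find residue classes of $s$ on which $\beta'_p(s)\gg1$.

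{\bf The primes $2$ and $3$.} After a $p$-adic translation in $s$,
\[
\Phi(s,y)=F(t_p+\kappa s,y)-F(t_p,y_p)+2at_ps+a\kappa s^{2}.
\]
By (S), the gradient of $\Phi$ at its zero $(0,y_p)$ is nonzero modulo $p^{2}$. Consider all $p$-adic integral data $(a,\kappa,b,R,t_p,y_p)$ with this property and with $F$ primitive, including degenerate data. They form a compact set.

For each such datum, $\Phi$ has a zero at which $\nabla_y\Phi\ne0$. Otherwise the zero set near $(0,y_p)$ is the graph of an analytic function $s(y)$ with zero gradient, and so $\Phi(0,y)$ vanishes identically. This forces $R=0$, $b$ primitive and $t_p=0$. Then $\Phi=\kappa s(b(y)+as)$ with $\kappa\ne0$, and a point with $s=1$ and $b(y)=-a$ gives a contradiction.

By Hensel's lemma such a zero persists under small changes of the data. By compactness, there is always a zero at which $\nabla_y\Phi$ has bounded valuation. Hence $\beta_p'(s)\gg1$ on a residue class modulo a bounded power of $p$.

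{\bf The primes $p\ge5$ dividing $D_K$.} A polynomial of degree at most $2$ on $\F_p^{3}$ that has one nonsingular zero has at least $p^{2}-p$ of them. Call $s$ \emph{good} if $\Phi(s,\cdot)$ has a nonsingular zero modulo $p$. Then $\beta_p'(s)\ge1-1/p$. We claim that one of the following holds.
\begin{enumerate}
\item[(i)] All but at most two classes $s$ modulo $p$ are good.
\item[(ii)] We have $p\mid f_3/f_2$, and $s$ is good whenever $h_p(s)$ is a nonzero square, for some squarefree $h_p\in\F_p[s]$ of degree $1$ or $2$.
\end{enumerate}
If $p\mid\kappa$, then (S) shows that $p\nmid t_0$. So in all cases $p\mid t$ for at most one class of $s$. If $b$ is nonzero on the radical of $R$ modulo $p$, every $s$ with $p\nmid t$ is good, and (i) holds.

Otherwise $R\not\equiv0$, and completing the square gives $\Phi\equiv R(y+ty_0)+h(s)$. If $p\mid\kappa$, then $h$ is linear with leading coefficient $2at_0\not\equiv0$. If $p\nmid\kappa$, then $h\equiv(a't^{2}-n)/\kappa$ for some $a'$.

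When $R$ has rank at least $2$ modulo $p$, every $s$ with $h(s)\not\equiv0$ is good. If $h$ vanishes identically, (S) shows that every $s$ is good. So (i) holds.

When $R\equiv cy_1^{2}$ has rank $1$, $s$ is good if $-ch(s)$ is a nonzero square. If $p\mid\kappa$, completing the square in $t$ shows that $\ord_pf_2=\ord_p\kappa<\ord_pf_3$, so (ii) holds. If $p\nmid\kappa a'n$, then $Q$ has rank $2$ modulo $p$, and again (ii) holds. If $p\nmid\kappa$ and $p\mid a'n$, the square class of $h(s)$ is constant for $p\nmid t$. By (S) it is the required class, so (i) holds. This proves the claim.

{\bf Counting the values of $s$.} Let $q$ be the product of the primes of type (ii), so that $q\le f_3/f_2$. Let $\psi$ be the indicator function modulo $q$ of the conditions in (ii). Weil's bound shows that the normalized Fourier coefficients of $\psi$ satisfy $\hat\psi(j)\ll q^{\epsilon}(\gcd(j,q)/q)^{1/2}$. By completion, the sum of $\psi$ over $J$ consecutive terms of a progression with difference coprime to $q$ is $J\hat\psi(0)+O(q^{1/2+\epsilon})$.

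We impose the conditions at $2$ and $3$, and treat the primes of type (i) by inclusion--exclusion. At each prime $p\ge5$, at least a fifth of the classes are allowed. The number of $s$ with $|t|\le T$ that meet all the conditions is therefore
\[
\delta\,T/\kappa+O\bigl(3^{\omega(D_K)}q^{1/2+\epsilon}\bigr),\qquad\text{with }\delta\gg5^{-\omega(D_K)}.
\]
We may assume that $\epsilon$ is small in terms of $\eta$. By \eqref{length}, this number is then $\gg n^{-\epsilon}T/\kappa$.

Let $\chi_t$ be the character of $\Q(\sqrt{-\Delta_t})$, where $\Delta_t=2nD_K-Dt^{2}$. For $p\nmid6D_K$ we have $\beta_p(t)=1+\chi_t(p)/p$ if $p\nmid\Delta_t$, and $\beta_p(t)\ge1-p^{-2}$ if $p\mid\Delta_t$. Thus each $t$ counted above satisfies
\[
\prod_p\beta_p(t)\gg\kappa\,n^{-\epsilon}L(1,\chi_t).
\]
Tatuzawa's theorem \cite{Tat} gives the effective bound $L(1,\chi_t)\gg n^{-\epsilon}$, except possibly for one field $\Q(\sqrt{-d_0})$ with $d_0$ squarefree. The values of $t$ belonging to that field give solutions of $Dt^{2}+d_0j^{2}=2nD_K$. There are $O(n^{\epsilon})$ of these, and we discard them. Now \eqref{siegel} gives
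\[
a_\ell(n)\gg\sqrt{\frac n{D_K}}\cdot\frac T\kappa\cdot\kappa\,n^{-3\epsilon}=\frac{n^{1-3\epsilon}}{\sqrt D}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{pfmain}

Suppose first that $n$ satisfies (S) and $n\ge C_\eta(N\sqrt D)^{1+\eta}$. Theorem~\ref{norm} and Proposition~\ref{mainterm} give
\[
r_Q(n)\ge c\,n^{1-\epsilon}D^{-1/2}-O\bigl((Nn)^{1/2+\epsilon}D^{-1/4}\bigr)
\]
for some $c>0$. This is positive if $\epsilon$ is small and $C_\eta$ is large in terms of $\eta$. We reduce to this case by a variant of Watson's transformations \cite{Wat} and Hanke's reduction maps \cite{Hanke}.

\begin{lem}
\label{reduce}
Suppose that $Q$ is primitive and $n$ is primitively locally represented. There is a sublattice $L'\subseteq L$ and a divisor $m$ of $n$ such that $Q'=Q/m$ is primitive and integer-valued on $L'$, and $n/m$ satisfies (S) for $Q'$. The level and discriminant of $Q'$ satisfy
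\[
mN'\sqrt{D'}\ll g(n)N\sqrt D.
\]
\end{lem}

\begin{proof}
We work one prime at a time, and change nothing if (S) already holds at $p$. Otherwise, split $L\otimes\Z_p$ into orthogonal modular blocks $M_i$ of scale $p^{\nu_i}$. These have rank $1$, or rank at most $2$ if $p=2$. Let $x=\sum x_i$ be a primitive solution of $Q(x)=n$, and let $p^{j_i}$ be the exact power of $p$ dividing $x_i$. Put $k=\min(\nu_i+2j_i)$ and $c=\max\nu_i$. Since $x$ is primitive, $k\le c$. Define
\[
L'\otimes\Z_p=\bigoplus_i p^{\lceil(k-\nu_i)^{+}/2\rceil}M_i.
\]
This lattice contains $x$, the form $B/p^{k}$ is integral on it, and $B(x,L'\otimes\Z_p)=p^{k}\Z_p$. The valuations $\nu_i'$ of its blocks for $B/p^{k}$ are $\nu_i-k$ if $\nu_i\ge k$. Otherwise $\nu_i'\in\{0,1\}$ and $\nu_i'\equiv k-\nu_i\pmod2$.

The values of $Q$ on this lattice generate $p^{k}\Z_p$, or possibly $2^{k-1}\Z_2$ if $p=2$. We take the generator as the $p$-part of $m$, and then (S) holds at $p$. We have $\max\nu_i'\le\max(c-k,1)$ and $\nu_i'\le\nu_i+1$. This gives the required inequality at $p=2$, up to a constant.

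Let $p$ be odd, and order the valuations as $0=\nu_1\le\dots\le\nu_4=c$. Since (S) fails for $L$, we have $k\ge1$. We also have $\nu_3\ge1$, because a nondegenerate ternary form over $\F_p$ takes every value at a nonzero vector. Put $\Sigma=\sum(\nu_i-\nu_i')$. It suffices to have $\Sigma\ge0$ if $k<c$, and $\Sigma\ge2$ if $k=c$.

The last term of $\Sigma$ equals $k$. If $k$ is even, all terms are non-negative, so $\Sigma\ge2$. If $k$ is odd, a term is $-1$ when $\nu_i=0$ and is at least $1$ otherwise. So $\Sigma\ge k+1$ if $\nu_2>0$, and $\Sigma\ge k-1$ if $\nu_2=0$. The only case left is $k=c=1$ with valuations $(0,0,1,1)$. There we lose a factor $p$, and $p\mid g(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $n\ge Cg(n)(N\sqrt D)^{1+\epsilon}$, and apply Lemma~\ref{reduce}. Since $g(n)\le N$, we have $N'\sqrt{D'}\ll(N\sqrt D)^{2}$. Hence
\[
n/m\gg C\,N'\sqrt{D'}\,(N\sqrt D)^{\epsilon}\gg C\,(N'\sqrt{D'})^{1+\epsilon/2}.
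\]
If $C$ is large enough, $Q'$ represents $n/m$ by the first paragraph of this section. Therefore $Q$ represents $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cases}]
In both parts $g(n)=1$. If $p\nmid N$, then $L\otimes\Z_p$ contains a hyperbolic plane and primitively represents every integer. If $p\nmid n$, every $p$-adic solution is primitive. This proves (a).

In (b), the form $Q$ is primitive, since otherwise a form of level less than $N$ would have a character of conductor $N$. At an odd prime $p\mid N$, the valuations are $(0,0,0,1)$ or $(0,1,1,1)$. In both cases the ternary block primitively represents every multiple of $p$. So $n$ is primitively represented at every odd prime.

Over $\Z_2$ there are only finitely many possibilities for $Q$. Each is isotropic, because either $D$ is odd or $D$ is not a square in $\Q_2$. By Hensel's lemma, each primitively represents all multiples of some fixed power of $2$. It follows that $n=4^{j}n_0$, where $j$ is bounded and $n_0$ is primitively locally represented. Since $n_0$ is not represented by $Q$, Theorem~\ref{main} gives $n\ll(N\sqrt D)^{1+\epsilon}$.
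\end{proof}

\end{document}
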